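\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cO}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Swinging of the QED(2) Vacuum after a Quench:\\
Long-lived and Exactly Periodic Oscillations of the Electric Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Numerical solutions of the mean-field equations of massive QED(2) suggest that a short electric pulse leaves the vacuum swinging forever. We treat these equations analytically, without a momentum cutoff. At weak coupling $\alpha$ we derive the wave form, amplitude and period of the oscillation. We prove that they stay constant, up to relative errors $O(\sqrt\alpha)$, until any fixed multiple of the time $1/(m\alpha^2)$. At every coupling we prove that the source-free equations have exactly periodic solutions, in pure states of finite energy density. An exactly periodic field can also be reached from the vacuum at every coupling: a sufficiently strong pulse is followed by a weak external current, which dies out and supplies a vanishing fraction of the energy.
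\end{abstract}

\section{Introduction}
A strong electric field turns the vacuum into a plasma of electrons and positrons~\cite{schwinger}. The current of these pairs acts back on the field, and the two exchange energy in plasma oscillations. This was seen in the early self-consistent calculations~\cite{kluger,bloch} and later on the lattice~\cite{hebenstreit}. Otto, Graeveling and K\"ampfer~\cite{otto} integrated the mean-field equations of QED(2) far beyond the end of an external pulse. They found an oscillation of apparently constant amplitude and frequency, accompanied by an oscillation of the pair number, and described it as seemingly eternal.

Later numerical work covered further pulses and the approach to the harmonic massless limit~\cite{pla,newsome}, the damping by pair creation in a pre-existing plasma~\cite{brodin}, and fits for the period~\cite{jiang}. Analytical results are available for neighbouring models. These include the massless theory~\cite{chu}, a fluid description~\cite{benedetti}, and the bosonized theory~\cite{petrov,gralla}, where Gralla and Mizuno found dissipation-free oscillations to first order in the mass. For the massive mean-field equations we know of no proven bound on the lifetime of the oscillation and of no proof that undamped solutions exist. Their existence is not obvious, since a periodic field is in multiphoton resonance with infinitely many momenta.

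Here we supply both. Section~\ref{sec:pulses} determines the response to a given pulse over a long time, with error bounds. Section~\ref{sec:periodic} constructs exactly periodic solutions, with all resonances included.

Several tools are borrowed. We use a superadiabatic basis~\cite{berry} and a dyadic argument of the kind introduced by Christ and Kiselev~\cite{christ}. Our periodic states are analogous to Bernstein--Greene--Kruskal waves~\cite{bgk}. Periodic solutions with finitely many two-level systems have been obtained by time reflection for the Einstein--Dirac equations~\cite{finster}, and by fixed points for the pumped Maxwell--Bloch equations~\cite{komech}.

\section{Kinetic equations with backreaction}
We use the equations of~\cite{otto} in units $m=1$ and abbreviate
\[
a=eA,\qquad F=eE=E/E_c,\qquad \ep^2=e^2/\pi=4\alpha ,
\]
\[
\jb p=\sqrt{1+p^2},\qquad k=p-a,\qquad \Omega=\jb k,\qquad W=F/\Omega^2 .
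\]
The Bogoliubov coefficients $\psi=(\psi_1,\psi_2)$ of the mode $p$ obey
\begin{equation}\label{modes}
\dot\psi=L\psi,\qquad L=\begin{pmatrix}-i\Omega&W/2\\-W/2&i\Omega\end{pmatrix},\qquad |\psi|=1 .
\end{equation}
We call the propagator $U(t,t')$. Put $f=|\psi_2|^2$, $w=1-2f$ and $z=2\bar\psi_1\psi_2$. The Bloch vector $s=(\Re z,\Im z,w)$ rotates according to
\begin{equation}\label{bloch}
\dot z=2i\Omega z-Ww,\qquad \dot w=W\Re z .
\end{equation}
Maxwell's equation reads
\begin{equation}\label{maxwell}
\dot a=-F,\qquad \dot F=\dot F_\ext-\ep^2J,\qquad
J=\int\Big(\frac{fk}{\Omega}-\frac{\Re z}{2\Omega}\Big)dp .
\end{equation}
The quench enters only through the external current $-\dot F_\ext$. A \emph{pulse} is a function $F_\ext\in C^1([0,\infty))$ which decays exponentially together with its derivative. Starting from the vacuum means $\psi=(1,0)$, $a=0$ and $F=F_\ext$ at $t=0$.

The pair density is $\int f\,dp/2\pi$. By~\eqref{bloch}, $\partial_t(f\Omega)$ is $F$ times the integrand of $J$. The energy density $H/\pi$ therefore satisfies
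\begin{equation}\label{energy}
H=\frac{F^2}{2\ep^2}+\int f\Omega\,dp,\qquad \dot H=\frac{F\dot F_\ext}{\ep^2}.
\end{equation}

Equation~\eqref{modes} is the Dirac equation with Hamiltonian $h=-k\sigma_3+\sigma_1$, written in the eigenbasis of $h$. We call the propagator in the fixed spinor basis $U^h$. There the expectation value of $h$ is $\Omega w$, and that of $-\sigma_3$ is the velocity $c=(kw+\Re z)/\Omega$. Hence
\begin{equation}\label{lab}
J=\frac12\int\Big(\frac k\Omega-c\Big)dp,\qquad |2f\Omega-(\Omega-kc)|\le1 .
\end{equation}
Below, $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to the variable $p$, and $|\cdot|$ is the operator norm on matrices.

\begin{lemma}\label{lem:wp}
For initial data of finite energy and locally bounded $\dot F_\ext$ there is a unique global solution. If two solutions have the same initial data and $H\le H_0$ during a time $\tau$, their fields differ during that time by at most $C(H_0,\tau,\ep)\sup|\delta\dot F_\ext|$.
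\end{lemma}
\begin{proof}
Let $\delta$ denote the difference between the solutions of~\eqref{bloch} for two prescribed fields. The evolution is a rotation, so $\partial_t|\delta s|\le|\delta W|+2|\delta\Omega||z|$. This gives
\begin{equation}\label{lip}
\|\delta s(t)\|_2\le C\int_0^t(|\delta F|+|\delta a|)\,dt',
\end{equation}
where $C$ depends only on bounds for $|F|$ and $\|z\|_2$. With $e_3=(0,0,1)$ we have $f=|s-e_3|^2/4$. Since $1/\Omega\in L^2$, the current $J$ is Lipschitz in $(a,s-e_3)\in\mathbb R\times L^2$ as long as $\|s-e_3\|_2$ is bounded. Picard iteration and Gronwall's inequality apply, and~\eqref{energy} excludes a blow-up.
\end{proof}

We shall compare the propagator with its adiabatic and its massless approximation.

\begin{lemma}\label{lem:prop}
Let $t'<t$, and take extrema and integrals over $[t',t]$. For any Lipschitz continuous field $F$,
\begin{align}
\big|U(t,t')-e^{-i\sigma_3\int\Omega}\big|&\le(\min\Omega)^{-3}\Big(\sup|F|+\int(|\dot F|+F^2)\Big),\label{adiab}\\
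\big\|U^h(t,t')-e^{i\sigma_3\int k}\big\|_2&\le C(1+t-t'),\label{massless}
\end{align}
with an absolute constant $C$.
\end{lemma}
\begin{proof}
Factor the diagonal evolution out of $U$. The remaining propagator $\hat U$ has an off-diagonal generator $K$ with entries $\pm\frac W2e^{\pm2i\int\Omega}$. Let $G$ be the off-diagonal matrix with entries $\frac W{4i\Omega}e^{\pm2i\int\Omega}$. Integration by parts gives
\[
\hat U-1=[G\hat U]_{t'}^t+\int(K-\dot G-GK)\hat U .
\]
Here $|G|=|F|/4\Omega^3$, $|K-\dot G|\le(|\dot F|+3F^2)/4\Omega^3$ and $|GK|\le F^2/8\Omega^3$. This proves~\eqref{adiab}.

For~\eqref{massless} it suffices, by unitarity, to take $t-t'\le1$. Expand $U^h$ in a Dyson series in $\sigma_1$. Up to a phase, each nonzero entry of the $j$th term is an integral over a simplex of $e^{\pm2ip(t_1-t_2+\dots\pm t_j)}$ times a $p$-independent function of modulus one. Apply Plancherel's theorem in $t_j$ and Minkowski's inequality in the other variables. The $L^2$ norm of the term is then at most $\sqrt\pi/(j-1)!$, which is summable.
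\end{proof}

\section{Long-term response to various pulses}\label{sec:pulses}
\subsection{Weak coupling}
Fix a pulse. Let $f_0(p)$ be the final occupation which it produces without backreaction, that is for $\ep=0$. Define
\begin{equation}\label{V}
a_\infty=-\int_0^\infty F_\ext\,dt,\qquad V(b)=\int f_0(p)\jb{p-b}\,dp .
\end{equation}
We assume that the pulse leaves a net current behind:
\begin{equation}\label{condA}
V'(a_\infty)\ne0 .
\end{equation}
Then $V$ is smooth and strictly convex, and it grows at infinity. Consequently
\begin{equation}\label{osc}
y''=-V'(y)
\end{equation}
has a nonconstant periodic solution $y_0$ with $y_0(0)=a_\infty$ and $y_0'(0)=0$.

\begin{theorem}\label{thm:weak}
For every $\lambda>0$ there is a constant $C$ such that, for all small $\ep$, the solution starting from the vacuum has the following property. For each $t'$ with $C\ln(1/\ep)\le t'\le\lambda\ep^{-4}$ there is a phase $\sigma'$ with
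\[
|a(t)-y_0(\ep t+\sigma')|+|F(t)/\ep+y_0'(\ep t+\sigma')|\le C\ep
\qquad\text{for } t'\le t\le t'+\lambda/\ep .
\]
\end{theorem}

Thus, for a number of cycles of order $\alpha^{-3/2}$, the amplitude and the period are
\begin{equation}\label{ampl}
\frac{E_{\max}}{E_c}=\sqrt{8\alpha\,[V(a_\infty)-\min V]},\qquad
T=\oint\frac{dy}{\sqrt{8\alpha\,[V(a_\infty)-V(y)]}},
\end{equation}
up to relative errors $O(\sqrt\alpha)$. Amplitude and frequency are both proportional to $\sqrt\alpha$, in line with the trend observed in~\cite{otto}.

\begin{proof}
\emph{The pulse.} The quantity $H_1=(F-F_\ext)^2/2\ep^2+\int f\Omega\,dp$ obeys $\dot H_1=F_\ext J$. Since $|z|^2\le4f$, we have $|J|\le C(1+H_1)$. So $H_1$ is bounded uniformly in $t$ and $\ep$, and
\[
\int f\Omega\,dp+\|z\|_2+|J|\le C,\qquad |F-F_\ext|\le C\min(\ep,\ep^2t).
\]
The same bounds hold for $\ep=0$. By~\eqref{lip}, the quantities $a$, $J$ and $s$ (in $L^2$) differ from their values for $\ep=0$ by $O(\ep^2(1+t)^3)$.

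Put $\ell=\ln(1/\ep)$. Choose $t_1=O(\ell)$ such that, beyond $t_1$, the functions $|F_\ext|$, $|\dot F_\ext|$ and their integrals are at most $\ep^4$. Using $\int f\Omega\,dp=\int FJ\,dt$, we find at $t=t_1$
\begin{equation}\label{start}
|a-a_\infty|+\|f-f_0\|_1+\Big|\int f\Omega\,dp-V(a_\infty)\Big|\le C\ep^2\ell^3,\qquad |F|\le C\ep^2\ell .
\end{equation}
Hence $H=V(a_\infty)+O(\ep^2\ell^3)$ and $F=O(\ep)$ for all $t\ge t_1$.

Differentiating~\eqref{bloch} in $p$ shows that $|\partial_ps|\le C\ell$ up to $t_1$. The formula $z(t_1)=-\int_0^{t_1}Ww\,e^{2i\int_t^{t_1}\Omega}dt$ then gives
\begin{equation}\label{smooth}
|z(t_1)|+|\partial_pz(t_1)|\le C\ell\jb p^{-2}.
\end{equation}

\emph{A better basis.} Choose $b_0$ such that $V(b)>V(a_\infty)+1$ for $|b|\ge b_0$. We work on the maximal interval $[t_1,\bar t\,]\subset[t_1,2\lambda\ep^{-4}]$ on which $|a|\le b_0$. We write $g=\cO(\delta)$ if $|\partial_p^jg|\le C\delta\jb p^{-3-j}$ for $j=0,1,2$. Set
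\[
X=\ep^2\!\int\frac{fk}\Omega\,dp,\qquad Y=\ep^2\!\int\frac f{\Omega^3}\,dp,\qquad
D=F\partial_k-X\partial_F+FY\partial_X .
\]
The operator $D$ is the slow part of the time derivative. Define $\mu=\mu_1+\mu_2+\mu_3$ by
\[
\mu_1=\frac{W}{4i\Omega},\qquad \mu_2=\frac{D\mu_1}{2i\Omega},\qquad
\mu_3=\frac{D\mu_2+W\mu_1^2/2}{2i\Omega}.
\]
These are polynomials in $F,X,Y$ with $k$-dependent coefficients, and $\mu_j=\cO(\ep^j)$. With $N=(1+|\mu|^2)^{-1/2}$, we change the basis by
\begin{equation}\label{frame}
\psi=N\begin{pmatrix}1&-\bar\mu\\ \mu&1\end{pmatrix}\tilde\psi,
\qquad\text{so that}\qquad
\partial_t\tilde\psi=\begin{pmatrix}-i\Lambda&-\bar q\\ q&i\Lambda\end{pmatrix}\tilde\psi .
\end{equation}
Direct computation gives
\begin{align*}
q&=N^2\big[2i\Omega\mu-\dot\mu-\tfrac12W(1+\mu^2)\big],\\
\Lambda&=N^2\big[\Omega(1-|\mu|^2)-W\Im\mu+\Im(\bar\mu\dot\mu)\big].
\end{align*}
The old and new Bloch variables are related by
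\begin{equation}\label{oldnew}
z=N^2(\tilde z+2\mu\tilde w-\mu^2\bar{\tilde z}),\qquad
f=\tilde f+N^2\big(|\mu|^2\tilde w+\Re(\bar\mu\tilde z)\big).
\end{equation}

We measure the coherence of the pairs by
\[
Z(t)=\sup_{\|\chi\|_*\le1}\Big|\int\chi\tilde z\,dp\Big|\le C,\qquad
\|\chi\|_*=\sup_p\big(\jb p|\chi|+\jb p^2|\partial_p\chi|\big).
\]
Since $\mu_1$ is imaginary, $\Re z=\Re\tilde z+O(\ep^2\jb p^{-3})$. Equations~\eqref{bloch} and~\eqref{maxwell} now yield
\[
\dot F=-X+O(\ep^2Z+\ep^4),\qquad \dot X=FY+O(\ep^3Z+\ep^5),\qquad \dot Y=O(\ep^3).
\]
Thus $\dot\mu=D\mu_1+D\mu_2+\cO(\ep^2Z+\ep^4)$, and the definition of $\mu$ gives
\begin{equation}\label{q}
q=\cO(\ep^2Z+\ep^4),\qquad \Lambda=\Omega+\cO(\ep^2).
\end{equation}
In the appendix we deduce from~\eqref{smooth}, \eqref{frame} and~\eqref{q} that the modes dephase and stay dephased:
\begin{equation}\label{dephase}
\int_{t_1}^{\bar t}Z^2\,dt\le C\ell^3 .
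\end{equation}

\emph{The potential is frozen.} We have $\partial_t\tilde f=\Re(q\bar{\tilde z})$. For $|b|\le b_0$, the integral $\int\tilde f\jb{p-b}dp$ and its $b$-derivative therefore have total variation in time at most
\begin{equation}\label{var}
C\int_{t_1}^{\bar t}(\ep^2Z+\ep^4)Z\,dt\le C\ep^2\ell^3 .
\end{equation}
Combining this with~\eqref{start} and $f-\tilde f=O(\ep\jb p^{-3})$, we obtain
\begin{equation}\label{frozen}
\int f\jb{p-b}\,dp=V(b)+O(\ep),\qquad \int f\,\frac{p-b}{\jb{p-b}}\,dp=-V'(b)+O(\ep).
\end{equation}
The energy balance becomes
\begin{equation}\label{level}
F^2/2\ep^2+V(a)=V(a_\infty)+O(\ep).
\end{equation}
In particular $|a|$ never reaches $b_0$, so $\bar t=2\lambda\ep^{-4}$.

Finally put $\eta=F/\ep-\ep\int\Im z\,dp/4\Omega^2$, which equals $F/\ep+O(\ep)$. Since $\partial_t\Im z=2\Omega\Re z$, the term with $\Re z$ in~\eqref{maxwell} cancels in $\dot\eta$. With~\eqref{frozen} this leaves
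\[
\dot a=-\ep\eta+O(\ep^2),\qquad \dot\eta=\ep V'(a)+O(\ep^2).
\]
The orbit of $y_0$ is a regular level curve of $y'^2/2+V(y)$. By~\eqref{level}, the point $(a,-\eta)$ lies within $O(\ep)$ of it at time $t'$. Gronwall's inequality over a time $\lambda/\ep$ completes the proof.
\end{proof}

The proof also accounts for the oscillation of the pair number. The bound~\eqref{var} holds equally with the weights $1$ and $\jb{p-b}^{-6}$. So~\eqref{oldnew} gives
\[
\int f\,dp=\int\tilde f\,dp+\frac{F^2}{16}\int\frac{1-2f_0}{\Omega^6}\,dp+O(\ep Z+\ep^3).
\]
The first term varies by only $O(\ep^2\ell^3)$ over all cycles together. The last has root mean square $O(\ep^3\ell^{3/2})$ on $[t_1,\bar t\,]$. The middle term is a reversible modulation of order $\ep^2$ in every cycle, locked to $E^2$.

\subsection{Strong pulses}
Now let the coupling be arbitrary. For massless fermions one has $J=-a$, and the response is the familiar harmonic one (cf.~\cite{pla}),
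\[
a_0(t)=-\int_0^t\cos\big(\ep(t-t')\big)F_\ext(t')\,dt' .
\]

\begin{theorem}\label{thm:strong}
The solution starting from the vacuum satisfies
\[
|a-a_0|+|\dot a-\dot a_0|\le C(1+t)^3,
\]
where $C$ depends on $\ep$ but not on the pulse.
\end{theorem}
\begin{proof}
Initially $c=p/\jb p$ and $\sqrt{1-c^2}=1/\jb p$. The massless evolution conserves $c$. By~\eqref{massless}, the change of the angle $\arccos c$ thus has $L^2$ norm at most $C(1+t)$. Taylor's formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{cbound}
\big\|\sqrt{1-c^2}\big\|_2\le C(1+t),\qquad \big\|c-p/\jb p\big\|_1\le C(1+t)^2 .
\end{equation}
Since $\int(k/\Omega-p/\jb p)\,dp=-2a$, equation~\eqref{lab} yields $|J+a|\le C(1+t)^2$. Apply Duhamel's formula to $\ddot a+\ep^2a=-\dot F_\ext+\ep^2(J+a)$.
\end{proof}

Let $F_\ext=R\varphi$, where the pulse $\varphi$ is fixed and satisfies
\begin{equation}\label{condB}
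\int_0^\infty\varphi(t)e^{i\ep t}dt\ne0 .
\end{equation}
For large $R$ the field then oscillates with frequency close to $e/\sqrt\pi$ and amplitude proportional to $R$, at least for times $o(R^{1/3})$.

\subsection{Sauter and flat-top pulses}
We check the hypotheses for the two pulse shapes of~\cite{otto}. Condition~\eqref{condA} holds whenever $a_\infty\neq0$ and $f_0$ is nonzero and symmetric about $a_\infty/2$. Indeed, $a_\infty/2$ is then the only critical point of $V$.

For $F_\ext=F_0/\cosh^2((t-t_c)/\tau)$ and $t_c\to\infty$, one has $a_\infty=-2F_0\tau$ and~\cite{narozhny}
\[
f_0=\frac{\cosh(2\pi F_0\tau^2)-\cosh\big(\pi\tau(\jb p-\jb{p-a_\infty})\big)}
{2\sinh(\pi\tau\jb p)\,\sinh(\pi\tau\jb{p-a_\infty})}.
\]
This function is positive and symmetric, and it makes~\eqref{ampl} explicit. The Fourier transform of $\cosh^{-2}$ has no real zeros. By continuity, \eqref{condA} and, for any given $\ep$, \eqref{condB} hold once $t_c$ is large.

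The flat-top pulse is supported in an interval $[0,t_e]$, is symmetric about its midpoint, and has $a_\infty\ne0$. The substitution $(t,p)\to(t_e-t,a_\infty-p)$ leaves $L$ unchanged, and $L^T=\sigma_3L\sigma_3$. The propagators $U(t_e,0)$ at $p$ and $a_\infty-p$ are therefore related by $U\to\sigma_3U^T\sigma_3$, so $f_0$ is symmetric. Moreover, with $U^h=U^h(t_e,0)$,
\[
\operatorname{tr}\big[U^h\,h(0)\,(U^h)^{-1}h(t_e)\big]=2(1-2f_0)\jb p\jb{p-a_\infty}.
\]
The left side is entire in $p$, while $\jb p\jb{p-a_\infty}$ has branch points. Hence $f_0\not\equiv0$ and~\eqref{condA} holds. By analyticity, \eqref{condB} holds outside a discrete set of couplings.

\section{Exactly periodic response}\label{sec:periodic}
We treat two regimes together, and $o(\cdot)$ refers to the respective limit.
\begin{itemize}
\item[(A)] The pulse is fixed and satisfies~\eqref{condA}, and $\ep\to0$. Here $R=1$ and $V$ is given by~\eqref{V}.
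\item[(B)] The coupling is fixed and arbitrary, the pulse $R\varphi$ satisfies~\eqref{condB}, and $R\to\infty$. Here $V(y)=y^2/2$.
\end{itemize}
In both, the external current during the pulse is of order $R$, and the oscillation carries an energy $H$ of order $R^2$.

\begin{theorem}\label{thm:quench}
Let $\ep$ be small in case (A), or $R$ large in case (B). There are a time $t_2$ and a modification of the external current for $t>t_2$ such that the solution starting from the vacuum has these properties:
\begin{itemize}
\item[(i)] The field is nonconstant and exactly periodic for all $t\ge t_2$. The wave form and the period of $\sigma\mapsto a(t_2+\sigma/\ep)/R$ converge to those of a nonconstant solution of~\eqref{osc}.
\item[(ii)] $\dot F_\ext(t)\to0$ as $t\to\infty$. For $t>t_2$ it is uniformly $O(\ep^2)$ in case (A) and $O(R^{2/3})$ in case (B).
\item[(iii)] The work done after $t_2$ obeys $\sup_{t>t_2}|H(t)-H(t_2)|=o(R^2)$.
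\end{itemize}
One can take $t_2\ge\ep^{-4}$ in case (A), and later than any fixed time in case (B).
\end{theorem}

\begin{theorem}\label{thm:pure}
For every $\alpha>0$, equations~\eqref{modes}--\eqref{maxwell} with $F_\ext\equiv0$ have solutions of finite energy in which $F$ and the Bloch vectors of almost all modes are exactly periodic, with a common period. There are such solutions of arbitrarily large amplitude, with frequency tending to $e/\sqrt\pi$.
\end{theorem}

The idea is to drive the modes with a periodic trial field, extract the periodic part of their current, and make this part self-consistent. The narrow resonances prevent us from using smooth dependence on the trial field. We show instead that they occupy little momentum space and apply Schauder's theorem, which needs only continuity.

\subsection{Trial fields}
By Theorems~\ref{thm:weak} and~\ref{thm:strong}, $F$ has a zero $t_2$ in the stated range at which $y_*=a(t_2)/R$ equals $y_0(0)+o(1)$. In case (A), $y_0$ and $b_0$ are as before. In case (B), we take $t_2$ near a fixed late simple zero $t'$ of $\dot a_0$. We then put $y_0(\sigma)=R^{-1}a_0(t')\cos\sigma$ and $b_0=1+\sup|a_0|/R$, neither of which depends on $R$.

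Let $2\rho_0$ be the period of $y_0$. We reset the clock so that $t_2=0$, and write $s_*,f_*,z_*$ for the state at this time. As the solution of a linear equation with analytic coefficients, $s_*$ is real analytic in $p$.

Let $\mathcal K$ be the set of pairs $(x,\rho)$ such that $\rho_0/2\le\rho\le3\rho_0/2$, the function $x\in C^1(\mathbb R)$ is even and $2$-periodic, and
\[
x(0)=y_*,\qquad |x|\le b_0,\qquad
\operatorname{Lip}x'\le(3\rho_0/2)^2\Big(1+\max_{|b|\le b_0}|V'(b)|\Big).
\]
This set is convex and compact in $C^1\times\mathbb R$. Each element defines a potential $a(t)=Rx(\ep t/\rho)$ of period $T=2\rho/\ep$, which continues $a$ and $F$ continuously through $t=0$. Let $s(p,t)$ solve~\eqref{bloch} in this potential, with initial value $s_*$. All estimates below are uniform on $\mathcal K$.

\subsection{Periodic part of the current}
Write the propagator over one period as
\[
M(p,t)=U(t+T,t)=\cos\vartheta-i\sin\vartheta\;n\cdot\boldsymbol\sigma,\qquad 0\le\vartheta\le\pi,\quad |n|=1 .
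\]
The function $\cos\vartheta$ is independent of $t$ and real analytic in $p$. It is nonconstant by~\eqref{adiab}. Outside a discrete set of momenta, $n(p,t)$ is therefore well defined, and it is a $T$-periodic solution of~\eqref{bloch}. Decompose
\begin{equation}\label{split}
s=s_\per+d,\qquad s_\per(p,t)=\big(s_*(p)\cdot n(p,0)\big)\,n(p,t).
\end{equation}
The remainder $d$ is orthogonal to $n$ and turns about $n$ by the angle $2\vartheta$ in each period. Let $J_\per$ be the current~\eqref{maxwell} evaluated on $s_\per$, with $f=(1-w)/2$.

To locate $n$, suppose that $|M-e^{-i\Theta\,\nu\cdot\boldsymbol\sigma}|\le\delta(p,t)$ for a unit vector $\nu(p,t)$ and an angle $\Theta(p)$. Then $|n\sin\vartheta-\nu\sin\Theta|\le\delta$. At the times $0$ and $t$, the distance between $n$ and $\nu\sgn(\sin\Theta)$ is thus at most
\[
\gamma=2\min\Big(1,\frac{\max(\delta(p,0),\delta(p,t))}{|\sin\Theta|}\Big).
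\]
Put $\xi=|s_*\times\nu(p,0)|$. Resolving the vectors along and across $\nu$, and using $1-|n\cdot\nu|\le\gamma^2/2$, we obtain
\begin{equation}\label{geom}
\begin{gathered}
|s_\per\times\nu|\le\gamma,\qquad |s_\per\cdot\nu-s_*\cdot\nu(p,0)|\le\gamma(\xi+\gamma),\\
|d|\le\xi+\gamma,\qquad |d\cdot\nu|\le\gamma|d| .
\end{gathered}
\end{equation}

First take $\nu=e_3$ and $\Theta=\int_0^T\Omega\,dt$, so that $\xi=|z_*|\le2\sqrt{f_*}$. Set $P=2Rb_0+2$. By~\eqref{adiab} we may use
\[
\delta=C\ep\jb p^{-3}\ \text{ in case (A)},\qquad
\delta=CR^2|p|^{-3}\ \text{ for }|p|\ge P\text{ in case (B)}.
\]
For $|p|<P$ in case (B) we use the trivial bound $\gamma\le2$ for now. On an interval of length at most one where $\Theta$ is monotone, a change of variables gives, for constant $\delta$,
\begin{equation}\label{count}
\int\min\Big(1,\frac{\delta^2}{\sin^2\Theta}\Big)dp\le C\delta\,\frac{1+\max|\Theta'|}{\min|\Theta'|}.
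\end{equation}
For $|p|\ge P$ we have $T/2\le|\Theta'|\le T$. Summing over unit intervals yields
\begin{equation}\label{tail}
\int_{|p|>P'}\gamma^2\Omega\,dp\le CR^2/P'\qquad(P'\ge P).
\end{equation}
By~\eqref{geom}, the occupations of both $s$ and $s_\per$ are at most $C(f_*+\gamma^2)$. Their energies are therefore bounded in time.

\begin{lemma}\label{lem:floquet}
Fix $\ep$ and $R$. The function $J_\per$ is continuous, $T$-periodic and even. It depends continuously on $(x,\rho)\in\mathcal K$, locally uniformly in $t$. Moreover $J(t)-J_\per(t)\to0$ as $t\to\infty$.
\end{lemma}
\begin{proof}
Along a convergent sequence of $(x,\rho,t)$, the vector $n$ converges for almost every $p$. The integrand of $J_\per$ is bounded, and it is at most $C(f_*+\gamma^2+\gamma/\Omega)$. Its tails are uniformly small by~\eqref{tail}. This proves both continuity statements.

Since $a$ is even, $L(-t)=L(t)^T=-\overline{L(t)}$. Hence $U(-t,-t')=\overline{U(t,t')}$ and $M(p,-t)=M(p,t)^T$. So $n_1$ and $n_3$ are even in $t$, and $J_\per$ is even.

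For an integer $j$ and $0\le t\le T$,
\[
d(p,jT+t)=\cos(2j\vartheta)\,d(p,t)+\sin(2j\vartheta)\,(n\times d)(p,t).
\]
Insert this into $J-J_\per=-\frac12\int(kd_3+d_1)\,dp/\Omega$. The coefficients of the cosine and the sine are bounded by $(\gamma+1/\Omega)(\xi+\gamma)\in L^1$. They are continuous in $t$, so they form a compact subset of $L^1$. Since $\vartheta$ is piecewise analytic and nowhere locally constant, it serves locally as an integration variable. The Riemann--Lebesgue lemma gives convergence to zero as $j\to\infty$, uniformly in $t$.
\end{proof}

\begin{lemma}\label{lem:size}
Uniformly on $\mathcal K$ and for all $t\ge0$,
\begin{equation}\label{size}
J_\per=-RV'(a/R)+o(R),\qquad \int f\Omega\,dp=R^2V(a/R)+o(R^2).
\end{equation}
The difference $J-J_\per$ is $O(1)$ in case (A) and $O(R^{2/3})$ in case (B).
\end{lemma}
\begin{proof}
(A) On $|p|\le P$ we have $\Theta''\ge T/C$. Outside a $\sqrt\ep$-neighbourhood of the single critical point of $\Theta$, it follows that $|\Theta'|\ge T\sqrt\ep/C$. Then~\eqref{count} gives $\int\gamma^2\Omega\,dp\le C\sqrt\ep$. By~\eqref{geom} and the Cauchy--Schwarz inequality, both $s$ and $s_\per$ satisfy $\int|f-f_*|\Omega\,dp\le C\ep^{1/4}$. The term with $\Re z$ contributes at most $\int\gamma\,dp/\Omega\le C\ep^{1/4}$ to $J_\per$, and $O(1)$ to $J$. Now use~\eqref{frozen} for $f_*$.

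(B) Before $t_2$ we have $|a|\le b_0R$ and $|F|+|\dot F|\le CR$. So~\eqref{adiab} gives $f_*\le CR^4p^{-6}$ for $|p|>P$. Together with~\eqref{tail}, this shows that these modes contribute $O(1)$ to $J$ and $J_\per$, and $O(R)$ to the energy.

For $|p|\le P$ we apply~\eqref{geom} with $\nu=(1,0,k)/\Omega$ and $\Theta=\int_0^Tk\,dt$. Now $s\cdot\nu=c$ and $\Theta'=T$. By~\eqref{massless} and~\eqref{cbound}, $\|\delta(\cdot,t)\|_2+\|\xi\|_2\le C$. The part of $[-P,P]$ where $|\sin\Theta|<R^{-1/3}$ has measure $O(R^{2/3})$. Hence $\int_{-P}^P\gamma^2dp\le CR^{2/3}$. By~\eqref{geom} and~\eqref{cbound}, both $s$ and $s_\per$ therefore satisfy
\[
\int_{-P}^P|c-\sgn p|\,dp\le CR^{2/3}.
\]
We insert this into~\eqref{lab} and use
\[
\int_{-P}^P\frac k\Omega\,dp=-2a+O(1),\qquad \int_{-P}^P(\Omega-k\sgn p)\,dp=a^2+O(R).
\]
Both currents equal $-a+O(R^{2/3})$, and $\int f\Omega\,dp=a^2/2+O(R^{5/3})$.
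\end{proof}

\subsection{Self-consistency}
\begin{proof}[Proof of Theorem~\ref{thm:quench}]
Given $(x,\rho)\in\mathcal K$, put
\[
r(\sigma)=J_\per(\sigma/\ep)/R+V'\big(x(\sigma/\rho)\big).
\]
By Lemma~\ref{lem:size}, $\sup|r|=o(1)$. Solve
\[
y''=-V'(y)+r,\qquad y(0)=y_*,\qquad y'(0)=0
\]
on $[0,3\rho_0/2]$. The solution is $o(1)$-close to $y_0$ in $C^2$. In $[\rho_0/2,3\rho_0/2]$ the only zero of $y_0'$ is the simple zero $\rho_0$. So $y'$ has exactly one zero $\hat\rho=\rho_0+o(1)$ there, and it is simple.

Define $\hat x(\sigma)=y(\hat\rho\sigma)$ on $[0,1]$, and extend it to an even $2$-periodic function. Then $(\hat x,\hat\rho)\in\mathcal K$. By Lemma~\ref{lem:floquet}, the map $(x,\rho)\mapsto(\hat x,\hat\rho)$ is continuous. By Schauder's theorem, a continuous self-map of a compact convex subset of a Banach space has a fixed point. At this fixed point,
\begin{equation}\label{self}
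\ddot a=\ep^2J_\per
\end{equation}
holds on $[0,T/2]$. Both sides are even and $T$-periodic, so it holds for all $t$.

Now choose the external current for $t>0$ as
\[
\dot F_\ext=\ep^2(J-J_\per).
\]
Then~\eqref{self} is Maxwell's equation~\eqref{maxwell}. By the uniqueness in Lemma~\ref{lem:wp}, we have found the solution starting from the vacuum, and (i) follows. Lemmas~\ref{lem:floquet} and~\ref{lem:size} give (ii). Finally, \eqref{size} shows that $H/R^2=y'^2/2+V(y)+o(1)=V(y_0(0))+o(1)$ for all $t\ge0$, with $y$ extended evenly and periodically. This is (iii).
\end{proof}

Equation~\eqref{self} also says that $(a,s_\per)$ is an exact solution without any source. Its fermion state is in general mixed, since $|s_\per|\le1$. In case (A) it has, in the limit, the wave form of Theorem~\ref{thm:weak}. In case (B) a small change makes the state pure.

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
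Take any pulse satisfying~\eqref{condB} and work in case (B). In~\eqref{split}, replace the coefficient $s_*\cdot n(p,0)$ by its sign. The new $s_\per$ is a periodic solution of~\eqref{bloch} of unit length, so it comes from a solution of~\eqref{modes}.

The function $\sin\vartheta\;s_*\cdot n(p,0)$ is real analytic in $p$. For $|p|\to\infty$ it equals $\sin\int_0^T\Omega\,dt+o(1)$, so its zeros are discrete. The sign therefore converges almost everywhere along convergent sequences in $\mathcal K$.

The replacement changes $s_\per$ by $1-|s_*\cdot n(p,0)|\le|d|^2\le(\xi+\gamma)^2$, for either choice of $\nu$. The bound $|s_\per\times\nu|\le\gamma$ is unaffected. Hence the energy remains finite, the new $J_\per$ has the continuity and symmetry of Lemma~\ref{lem:floquet}, and it still equals $-a+O(R^{2/3})$. The same fixed-point argument gives~\eqref{self}, which is now~\eqref{maxwell} with $F_\ext\equiv0$. The amplitude is of order $R$, and the period tends to $2\pi/\ep$.
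\end{proof}

\begin{corollary}
Fix the coupling and the pulse in Theorem~\ref{thm:quench}, and let $\tau,\delta>0$ be arbitrary. If the external current is switched off for good at a sufficiently late time, the field stays within $\delta$ of the periodic one during the following time $\tau$.
\end{corollary}
\begin{proof}
The energy is bounded by (iii), and the omitted current tends to zero by (ii). Apply Lemma~\ref{lem:wp}.
\end{proof}

At every fixed coupling, external currents of finite duration thus excite self-sustained oscillations of fixed amplitude, bounded energy and arbitrarily long life. No upper bound on the damping time in terms of coupling and energy can hold.

\section{Summary}
We have shown that eternal oscillations exist in mean-field QED(2) with massive fermions, at every coupling and in spite of the multiphoton resonances. An exactly periodic field can be reached from the vacuum by an external current that dies out. For the Sauter and flat-top pulses at weak coupling, the amplitude and the period are given by~\eqref{ampl}. They show no damping on the time scale $1/(m\alpha^2)$, and the pair number is modulated with $E^2$.

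These results have limits. We have not decided whether an unmodified Sauter pulse at fixed $\alpha$ leaves an oscillation that survives as $t\to\infty$. Theorem~\ref{thm:quench} needs the weak additional current, and it asserts the decay of this current, not of its integral $F_\ext$. The constants have not been evaluated, so we make no quantitative claim for the parameters plotted in~\cite{otto}. Finally, all statements concern the mean-field equations, which omit collisions and the quantum fluctuations of the field.

\appendix
\section{Proof of the dephasing estimate}
We prove~\eqref{dephase}. The difficulty is that the field could bring dephased modes back into phase, as in a spin echo.

\emph{Linear estimate.} Put $\theta(p,t)=2\int_{t_1}^t\Lambda\,dt'$. By~\eqref{q}, $\partial_p^2\Lambda\ge\jb p^{-3}/C$ for small $\ep$. Van der Corput's lemma~\cite[ch.~VIII]{stein} states that
\[
\Big|\int ge^{i\Phi}dp\Big|\le C\kappa^{-1/2}\Big(\sup|g|+\int|g'|\,dp\Big)
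\]
on an interval where $|\Phi''|\ge\kappa$. We apply it on the shells $\jb p\sim2^j$ and sum over $j$. For $|g|\le\jb p^{-2}$ and $|g'|\le\jb p^{-3}$, this gives
\begin{equation}\label{vdc}
\Big|\int g\,e^{i\theta(t)-i\theta(t')}dp\Big|\le C(1+|t-t'|)^{-1/2}.
\end{equation}
For a time interval $I$ and a function $\chi(p,t)$, let $\|\chi\|_I^2=\int_I\|\chi(t)\|_*^2\,dt$. Expanding the square and using~\eqref{vdc} and Young's inequality, we get
\begin{equation}\label{linear}
\Big\|\int_I\chi e^{\pm i\theta}dt\Big\|_2\le C|I|^{1/4}\|\chi\|_I .
\end{equation}

\emph{Nonlinear estimate.} Remove the diagonal evolution from~\eqref{frame}. The remaining generator $K$ is off-diagonal, with entries $qe^{-i\theta}$ and $-\bar qe^{i\theta}$. Let $\hat U_I$ be its propagator over $I$. We claim that
\begin{equation}\label{nonlinear}
\|\hat U_I-1\|_2\le C|I|^{1/4}\|q\|_I .
\end{equation}
Let $\mathcal D_j$ be the partition of $I$ into $2^j$ equal intervals $\Delta$, and let $\Delta_-$, $\Delta_+$ be the earlier and later halves of $\Delta$. For fixed $p$ put $Q_\Delta=\int_\Delta K\,dt$ and
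\[
A_j=\sum_{\mathcal D_j}|Q_\Delta|^2,\qquad
S_j=\sum_{\mathcal D_j}|\hat U_\Delta-1|^2,\qquad
B_j=\sum_{\mathcal D_j}|\hat U_\Delta-1-Q_\Delta| .
\]
Let $\Gamma^2=\sum_{j\ge0}2^{j/4}A_j$. By~\eqref{linear}, $\int A_j\,dp\le C2^{-j/2}|I|^{1/2}\|q\|_I^2$. So $\|\Gamma\|_2$ is bounded by the right side of~\eqref{nonlinear}, and it suffices to show that $|\hat U_I-1|\le22\Gamma$.

This is trivial for $\Gamma=0$, and it follows from unitarity for $\Gamma>1/11$. Let $0<\Gamma\le1/11$. The identity
\[
\hat U_\Delta-1=(\hat U_{\Delta_+}-1)+(\hat U_{\Delta_-}-1)+(\hat U_{\Delta_+}-1)(\hat U_{\Delta_-}-1)
\]
gives $B_j\le B_{j+1}+S_{j+1}/2$. Since $K$ is bounded, $B_j$ and $S_j$ are $O(2^{-j})$. Therefore
\[
\sqrt{S_j}\le\sqrt{A_j}+B_j\le2^{-j/8}\Gamma+\tfrac12\sum_{i>j}S_i .
\]
The bound $S_i\le4\Gamma^22^{-i/4}$ holds for large $i$. If it holds for all $i>j$, then $\sqrt{S_j}\le2^{-j/8}\Gamma(1+11\Gamma)$, so it holds for $j$ as well. Descending to $j=0$ proves~\eqref{nonlinear}.

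\emph{Bound on the echoes.} Put $\hat z=e^{-i\theta}\tilde z$. Its increment over $\Delta$ is at most $C|\hat U_\Delta-1|$. Let $I$ begin at $t_I$ and have length at most $\ep^{-4}$. The binary expansion of $t\in I$ gives
\[
\hat z(t)=\hat z(t_1)+\big[\hat z(t_I)-\hat z(t_1)\big]
+\sum_{j\ge0}\sum_{\Delta\in\mathcal D_j}\mathbf 1_{\Delta_+}(t)\,[\hat z]_{\Delta_-},
\]
where $[\hat z]_{\Delta_-}$ is the increment over $\Delta_-$. The series converges in $L^2(dp)$, uniformly in $t$, because $\hat z$ is Lipschitz in $t$ with values in $L^2$. We insert the three terms into $\int_I\int\chi e^{i\theta}\hat z\,dp\,dt$.

The inverse of~\eqref{oldnew} is obtained by $\mu\to-\mu$, so $\hat z(t_1)$ also obeys~\eqref{smooth}. By~\eqref{vdc}, the first term contributes at most
\[
C\ell\int_I\|\chi(t)\|_*(1+t-t_1)^{-1/2}dt\le C\ell^{3/2}\|\chi\|_I .
\]
Put $\zeta_I=\ep^{-1}\|\hat z(t_I)-\hat z(t_1)\|_2$. By~\eqref{linear}, the second term contributes at most $C\zeta_I\|\chi\|_I$. By~\eqref{linear} and~\eqref{nonlinear}, the third contributes at most
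\[
C\sum_{j\ge0}\sum_{\Delta\in\mathcal D_j}|\Delta|^{1/2}\|q\|_\Delta\|\chi\|_\Delta
\le C|I|^{1/2}\|q\|_I\|\chi\|_I .
\]
We take the supremum over $\|\chi\|_I\le1$ and recall~\eqref{q}:
\[
\|Z\|_{L^2(I)}\le C\big(\ell^{3/2}+\zeta_I+|I|^{1/2}\|q\|_I\big),\qquad
\|q\|_I\le C\ep^2\big(\|Z\|_{L^2(I)}+1\big).
\]
If $|I|\le c_1\ep^{-4}$ with a small fixed $c_1$, the term containing $Z$ on the right can be absorbed. Thus
\[
\|Z\|_{L^2(I)}\le C(\ell^{3/2}+\zeta_I).
\]
By~\eqref{nonlinear}, the next interval $I'$ then has $\zeta_{I'}\le\zeta_I+C(\ell^{3/2}+\zeta_I)$. The first interval has $\zeta_I=0$, and at most $1+2\lambda/c_1$ intervals cover $[t_1,\bar t\,]$. Iteration gives~\eqref{dephase}.\hfill$\square$

\end{document}
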